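# On plane sections of convex bodies and an extension of the Blaschke–Santaló inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the reciprocal of the maximal plane section function of any convex body in $\mathbb E^n$ extends to a norm on bivectors. This removes central symmetry from the tenth Busemann–Petty problem for planes, and unifies theorems of Meyer and of Burago and Ivanov. We also attach to every centered polygon a sharp inequality for reciprocal area. These inequalities contain both the Blaschke–Santaló inequality and the logarithmic Minkowski inequality in the plane.

---

Busemann and Petty [BP] listed ten problems about centered (origin-symmetric) convex bodies in $\mathbb E^n$. The first asks whether smaller central hyperplane sections force a smaller volume. The tenth asks whether flat $k$-dimensional regions minimize area in a normed space. A strong form of the tenth problem makes sense without any symmetry. For a convex body $K$ and a $k$-dimensional subspace $H$, put
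$$m_K(H)=\max_x\lambda_k\bigl(K\cap(H+x)\bigr),\qquad \varphi_K(\xi)=\frac{|\xi|}{m_K(H)},$$
where $\xi$ is a simple $k$-vector spanning $H$. Is $\varphi_K$ the restriction of a norm on $\Lambda^k\mathbb E^n$? (We write $\lambda_k$ for $k$-dimensional measure, $h_K$ for the support function, and $K^\circ$ for the polar body.)

If $K$ is centered, its central sections are maximal, and $\varphi_K$ is a constant multiple of the Busemann area density. A positive answer makes flat regions minimal, since the oriented $k$-vector of a surface depends only on its boundary.

The first problem is settled. Gardner [G] found the positive answer in $\mathbb E^3$. The negative answer in $\mathbb E^4$ reported there was later reversed by Zhang [Z], and [GKS] treats all dimensions together. Lin, Liu, and Xiong [LLX] have recently shown that two- and three-dimensional central sections suffice in every $\mathbb E^n$.

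The convexity question has been studied along two separate lines. For centered bodies, Busemann [Bu] gave a positive answer when $k=n-1$, and Burago and Ivanov [BI] did so when $k=2$. For arbitrary bodies and $k=n-1$, it is the question of Makai and Martini [MM] whether the cross-section body, with radial function $u\mapsto m_K(u^\perp)$, is convex. Meyer [M] proved that it is convex in $\mathbb E^3$. Brehm [Br] showed that it is not convex for a regular simplex in $\mathbb E^n$, $n\ge4$.

Theorem 1 answers the question for arbitrary bodies and all $k$ and $n$. As in [BI], the proof rests on planar mixed areas. Formula (1) has the same form as Haim-Kislev's formula [H] for a symplectic capacity, with a simple bivector replacing the symplectic form.

Convexity means that reciprocal area has sharp lower bounds which are linear combinations of determinants. Theorem 2 gives a new bound of this kind, with coefficients determined by inscribed ellipses. For every centered polygon it strengthens the logarithmic Minkowski inequality of Böröczky, Lutwak, Yang, and Zhang [BLYZ], which is proved in all dimensions in [O]. For regular polygons it tends to the Blaschke–Santaló inequality.

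These results are confined to two-dimensional area. We do not settle the tenth problem for centered bodies when $3\le k\le n-2$, and we have not been able to prove Theorem 2 in higher dimensions.

**Theorem 1.** *Let $K$ be a convex body in $\mathbb E^n$. For every nonzero simple bivector $\xi$,*
$$\varphi_K(\xi)=\sup\Bigl\langle\frac12\sum_{i<j}f_i\wedge f_j,\ \xi\Bigr\rangle,\tag1$$
*where the supremum is over finite sequences in $\mathbb E^n$ with $\sum f_i=0$ and $\sum h_K(f_i)\le2$. For $1\le k\le n-1$, the function $\varphi_K$ extends to a norm on $\Lambda^k\mathbb E^n$ for every convex body $K$ if and only if $k\le2$.*

**Proof.** We first recall Wulff's inequality. If $C$ is a planar convex body, and a closed polygon with edge vectors $g_i$ has signed area $a>0$, then
$$\sum h_C(g_i)\ge2\sqrt{a\,\lambda_2(C)}.\tag2$$
For a convex polygon this is Minkowski's inequality, since the left side is twice the mixed area of $C$ and the polygon rotated through a right angle. For a simple polygon, pass to the convex hull and use subadditivity of $h_C$. A general polygon splits into simple loops and doubled segments. Each of these contributes a nonnegative amount to the left side, and we apply the simple case to the positively oriented loops.

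Let $|\xi|=1$, let $H$ be its oriented plane, and put $m=m_K(H)$. For $x\in H^\perp$ write $C_x=(K-x)\cap H$, and choose $C=C_{x_0}$ of area $m$. Given an admissible sequence $(f_i)$, let $g_i$ be the projection of $f_i$ on $H$. The scalar product in (1) is the signed area of the polygon with edges $g_i$. Also
$$\sum h_C(g_i)\le\sum\bigl(h_K(f_i)-x_0\cdot f_i\bigr)\le2.$$
By (2), this signed area is at most $1/m$.

For the reverse inequality, translate $K$ so that the origin is an interior point, and suppose first that $K$ is a polytope. Let $g_1,\dots,g_N$ be the outer normals of $C$ in counterclockwise order, each as long as the corresponding side. They are the edges of a closed polygon of signed area $m$.

If $C_x$ is nonempty and $0\le t\le1$, then $(1-t)C+tC_x$ lies in $C_{(1-t)x_0+tx}$, so its area is at most $m$. Differentiating at $t=0$ gives
$$\sum h_{C_x}(g_i)\le2m.$$
Hence the linear functional $\sum g_i\cdot y_i$ is at most $2m$ on $K^N\cap W$, where
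$$W=\{(y_1,\dots,y_N):y_i-y_j\in H\text{ for all }i,j\}.$$
By the Hahn–Banach theorem, it extends from $W$ to a functional $\sum f_i\cdot y_i$ that is at most $2m$ on $K^N$. Thus $\sum h_K(f_i)\le2m$. Agreement on $W$ means that $f_i$ projects to $g_i$ and that $\sum f_i=0$. The sequence $(f_i/m)$ is therefore admissible and gives the value $1/m$.

For general $K$, take a polytope $P$ with $K\subset P\subset(1+\varepsilon)K$. Sequences admissible for $P$ are admissible for $K$, and $m_P(H)\le(1+\varepsilon)^2m$. This proves (1).

The right side of (1) is a sublinear function on all of $\Lambda^2\mathbb E^n$. It is finite because simple bivectors span this space. It is even because a sequence can be reversed. It is positive away from zero because small sequences $f,g,-f,-g$ produce $f\wedge g$. So it is a norm.

When $k=1$, the function $\varphi_K$ is the norm with unit ball $K-K$. When $k\ge3$, let $K=\Delta\times[0,1]^{n-k-1}$, with $\Delta$ a regular simplex in $\mathbb E^{k+1}$. On $\Lambda^k\mathbb E^{k+1}$, the function $\varphi_K$ is the gauge of the cross-section body of $\Delta$, which is not convex by [Br]. $\square$

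We now define the coefficients for the second theorem. Let
$$K=\{x\in\mathbb E^2:|b_i\cdot x|\le1,\ i=1,\dots,N\}$$
be a centered polygon with $2N$ sides, so that $h_K(b_i)=1$. For $i<j$, let $Q_{ij}$ be the circumscribed parallelogram given by the $i$th and $j$th inequalities. Send $b_i$ and $b_j$ to independent uniform points of the unit sphere in $\mathbb E^3$. Let $P_{ij}$ be the probability that the resulting linear map takes $K^\circ$ into the unit ball, and set
$$w_{ij}=P_{ij}\,\frac{\lambda_2(Q_{ij})}{\lambda_2(K)}.$$
Finally, let $p_i$ be the proportion of the area of $K$ in the two triangles joining the origin to the $i$th pair of sides.

These weights are modeled on the dimensional reduction of Brydges and Imbrie [BrI]. The triangulation in the proof is an instance of the convex hull construction in [P].

**Theorem 2.** *The weights satisfy $\sum_{i<j}w_{ij}=1$ and, with $w_{ji}=w_{ij}$, also $\sum_{j\ne i}w_{ij}=2p_i$. For every centered convex body $L$ in $\mathbb E^2$,*
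$$\sum_{i<j}\frac{w_{ij}}{h_L(b_i)\,h_L(b_j)}\le\frac{\lambda_2(K)}{\lambda_2(L)}.\tag3$$
*Equality holds when $L$ is a dilate of $K$.*

**Proof.** *Inscribed ellipses.* Choose signs and indices so that the $b_i$ lie in counterclockwise order in an open half-plane. For a pair $e=(i,j)$ with $i<j$, put $d_e=\det(b_i,b_j)>0$. For $0\le\beta\le\pi$, let $q_{e,\beta}$ be the quadratic form
$$q_{e,\beta}(sb_i+tb_j)=s^2+t^2+2st\cos\beta.$$
Call it *feasible* if it is at most 1 at every $b_k$. It is then the squared support function of a possibly degenerate ellipse in $K$.

Write $b_k=sb_i+tb_j$, where $k\ne i,j$. Since these three points are vertices of $K^\circ$, we have $\bigl||s|-|t|\bigr|<1<|s|+|t|$. If $i<k<j$, then $s,t>0$, and the $k$th constraint is a lower bound on $\beta$ lying in $(0,\pi)$. Otherwise $st<0$, and the constraint is an upper bound lying in $(0,\pi)$.

Let $\beta_e^-$ be the largest lower bound, or $0$ if there is none. Let $\beta_e^+$ be the smallest upper bound, or $\pi$ if there is none. The scalar product of two independent uniform points of $S^2$ is uniform on $[-1,1]$. Consequently
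$$c_e:=\lambda_2(K)\,w_e=\frac{2(\cos\beta_e^--\cos\beta_e^+)}{d_e}\qquad\text{if }\beta_e^-\le\beta_e^+,\tag4$$
and $c_e=0$ otherwise.

Suppose $\beta_e^-\le\beta_e^+$ and $j>i+1$. Choose $k$ between $i$ and $j$ whose constraint is an equality at $\beta_0=\beta_e^-$. We say that $e_0=e$ *splits* into $e_1=(i,k)$ and $e_2=(k,j)$, and we abbreviate $d_{e_l}$ to $d_l$.

For the inner product defined by $q_{e,\beta_0}$, the vectors $b_i,b_k,b_j$ have length one. Their successive angles $\beta_1,\beta_2$ therefore satisfy
$$\beta_0=\beta_1+\beta_2,\qquad d_l=\kappa\sin\beta_l\quad(l=0,1,2)\tag5$$
for some $\kappa>0$. Moreover $\beta_{e_l}^-\le\beta_l=\beta_{e_l}^+$ for $l=1,2$, because the form is feasible and the constraint at the third vector is an equality.

Start with $e_*=(1,N)$, for which $\beta^+=\pi$, and split until only pairs $(i,i+1)$ remain. The set $\mathcal T$ of pairs encountered consists of the sides and diagonals of a triangulation of an $N$-gon.

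Every pair outside $\mathcal T$ has weight zero. Indeed, such a pair interlaces a pair in $\mathcal T$. If $q,q'$ are feasible forms for the two pairs, then $q-q'$ alternates weakly in sign at four successive directions. In an affine chart it is a polynomial of degree at most two, so its third divided difference is zero. All four values must then vanish, and $q=q'$. Thus the pair outside $\mathcal T$ has at most one feasible angle.

*Areas.* Put $S(a,b,c)=(a^2+b^2+c^2)/(abc)$. For positive $a_0,a_1,a_2$ and real $\alpha_1,\alpha_2$, expanding $|a_0-a_1e^{i\alpha_2}-a_2e^{-i\alpha_1}|^2\ge0$ gives Wolstenholme's inequality
$$\frac{2\cos\alpha_1}{a_1}+\frac{2\cos\alpha_2}{a_2}-\frac{2\cos(\alpha_1+\alpha_2)}{a_0}\le S(a_0,a_1,a_2).\tag6$$
By (5), equality holds for $a_l=d_l$ and $\alpha_l=\beta_l$.

Let $f_i=b_i/h_L(b_i)$. For $e=(i,j)$, put
$$r_e=\frac1{h_L(b_i)h_L(b_j)},\qquad d_e'=\det(f_i,f_j)=r_ed_e.$$
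At a split, $d_0'f_k=d_2'f_i+d_1'f_j$. Subadditivity of $h_L$ gives
$$d_0'\le d_1'+d_2'.\tag7$$
Define $A_e=2/d_e$ for $e=(i,i+1)$, and at a split define
$$A_e=A_{e_1}+A_{e_2}-S(d_0,d_1,d_2).$$
Define $A_e'$ in the same way from the numbers $d'$. We claim that
$$\lambda_2(K)=A_{e_*}+\frac2{d_{e_*}},\qquad \lambda_2(L)\le A_{e_*}'+\frac2{d_{e_*}'}.\tag8$$

Begin with the parallelogram $|f_1\cdot x|,|f_N\cdot x|\le1$, of area $4/d_{e_*}'$, and add the constraint $|f_k\cdot x|\le1$ at each split. All the boundary lines support $L$, so each step removes two opposite, possibly degenerate, corner triangles. In the coordinates $(f_i\cdot x,f_j\cdot x)$, their total area is found to be
$$\frac{(d_1'+d_2'-d_0')^2}{d_0'd_1'd_2'}=S(d_0',d_1',d_2')+\frac2{d_0'}-\frac2{d_1'}-\frac2{d_2'}.$$
Summing gives the inequality in (8), since the final polygon contains $L$. For $L=K$ the final polygon is $K$, which gives the equality.

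By (4), the equality case of (6), and induction, the sum of the numbers $c$ over $e$ and all its descendants is $A_e-2\cos\beta_e^+/d_e$. Taking $e=e_*$ proves that $\sum w_e=1$.

Both sides of (3) have the same homogeneity in $L$. We may therefore dilate $L$ so that
$$\sum_{e\in\mathcal T}c_e(r_e-1)=0.\tag9$$
It remains to show that $\lambda_2(L)\le\lambda_2(K)$.

*A monotone quantity.* For $x>1$, define $\alpha(x)\in(0,\pi)$ by $\alpha/\sin\alpha=x$. For $x\le1$, let $\alpha(x)=0$. Put
$$g(x)=\alpha\sin\alpha+2\cos\alpha.$$
Then $g$ is continuously differentiable on $\mathbb R$, with $g'=-\sin^2\alpha$. It equals $2$ for $x\le1$ and tends to $-2$ as $x\to\infty$. Differentiation in $a$ shows that
$$g(x)=\min_{0\le a\le\pi}\Bigl(\frac{a^2}{x}+2\cos a\Bigr)\qquad(x\ge1),\tag{10}$$
with the minimum attained at $a=\alpha(x)$.

For $e\in\mathcal T$ and $0<\beta<\pi$, define
$$D_e(\beta)=\sum_{\tilde e}c_{\tilde e}(r_{\tilde e}-1)+\frac{2(r_e-1)(\cos\beta_e^--\cos\beta)}{d_e},$$
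where $\tilde e$ runs over the proper descendants of $e$. Then set
$$x_e(\beta)=\frac{\beta\sin\beta+d_eD_e(\beta)}{r_e\sin^2\beta},\qquad
\Phi_e(\beta)=\frac{g(x_e(\beta))}{d_e'}-\frac{\beta\sin\beta+2\cos\beta}{d_e}.$$

The function $\Phi_e$ is nondecreasing. To see this, write
$$\eta=\sin\beta-\beta\cos\beta>0,\qquad\alpha=\alpha(x_e(\beta)),\qquad\rho=\frac{\sin\alpha}{r_e\sin\beta}.$$
Differentiating the definition of $x_e$ gives
$$r_e\sin^2\beta\,\frac{dx_e}{d\beta}=-\eta+2r_e\sin\beta\,(1-x_e\cos\beta).$$
Since $x_e\sin\alpha=\alpha$, we obtain
$$\begin{aligned}
d_e\frac{d\Phi_e}{d\beta}&=\eta(1+\rho^2)-2\rho(\sin\alpha-\alpha\cos\beta)\\
&=\eta(1-\rho)^2+2\rho\bigl[\sin\beta+(\alpha-\beta)\cos\beta-\sin\alpha\bigr].
\end{aligned}$$
This is nonnegative because sine is concave on $[0,\pi]$.

*The induction.* We prove that
$$A_e'-A_e\le\Phi_e(\beta)\qquad\text{whenever }0<\beta<\pi\text{ and }\beta\ge\beta_e^-.\tag{11}$$
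If $e=(i,i+1)$, then $x_e(\beta)\to1$ as $\beta\to0$. Hence $\Phi_e(\beta)\to2/d_e'-2/d_e$, and (11) follows by monotonicity.

Now suppose that $e$ splits. By monotonicity it suffices to treat $\beta=\beta_0$. Put $x_l=x_{e_l}(\beta_l)$. From (5),
$$d_l'x_l=\kappa\beta_l+\kappa^2D_{e_l}(\beta_l).$$
From (4), $D_e(\beta_0)=D_{e_1}(\beta_1)+D_{e_2}(\beta_2)$. Therefore
$$d_0'x_0=d_1'x_1+d_2'x_2.\tag{12}$$
We show that (12) implies
$$\frac{g(x_1)}{d_1'}+\frac{g(x_2)}{d_2'}-S(d_0',d_1',d_2')\le\frac{g(x_0)}{d_0'}.\tag{13}$$

Replace $x_1$ and $x_2$ by their maxima with $1$, and redefine $x_0$ by (12). This leaves the left side of (13) unchanged and does not increase the right side. So we may assume $x_1,x_2\ge1$, and then $x_0\ge1$ by (7). Put
$$\alpha_0=\alpha(x_0),\qquad\alpha_l=\alpha_0\,\frac{d_l'x_l}{d_0'x_0}\quad(l=1,2).$$
Then $\alpha_1+\alpha_2=\alpha_0$ and
$$\frac{\alpha_1^2}{d_1'x_1}+\frac{\alpha_2^2}{d_2'x_2}=\frac{\alpha_0^2}{d_0'x_0}.$$
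Bound $g(x_1)$ and $g(x_2)$ by taking $a=\alpha_1$ and $a=\alpha_2$ in (10). Inequality (6) now gives (13).

On the other hand, (5) and the equality case of (6) give
$$\sum_{l=1}^2\frac{\beta_l\sin\beta_l+2\cos\beta_l}{d_l}-S(d_0,d_1,d_2)=\frac{\beta_0\sin\beta_0+2\cos\beta_0}{d_0}.$$
Subtract this from (13) and use the induction hypothesis:
$$A_e'-A_e\le\Phi_{e_1}(\beta_1)+\Phi_{e_2}(\beta_2)-S(d_0',d_1',d_2')+S(d_0,d_1,d_2)\le\Phi_e(\beta_0).$$
This proves (11).

Take $e=e_*$ and let $\beta\to\pi$. By (9),
$$D_e(\beta)=-\frac{2(r_e-1)(1+\cos\beta)}{d_e}=O(\sin^2\beta).$$
Thus $x_e(\beta)\to\infty$, and (11) yields
$$A_{e_*}'-A_{e_*}\le-\frac2{d_{e_*}'}+\frac2{d_{e_*}}.$$
By (8), $\lambda_2(L)\le\lambda_2(K)$. This proves (3). Equality for dilates follows from $\sum w_e=1$.

Finally, obtain $L$ from $K$ by moving the $i$th pair of sides so that $h_L(b_i)=1+\varepsilon$. Up to terms of order $\varepsilon^2$, the two sides of (3) are $1-\varepsilon\sum_{j\ne i}w_{ij}$ and $1-2\varepsilon p_i$. Since $\varepsilon$ may have either sign, $\sum_{j\ne i}w_{ij}=2p_i$. $\square$

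The two known inequalities now follow, and neither was used in the proof. Jensen's inequality applied to (3) gives
$$\sum_ip_i\log\frac{h_L(b_i)}{h_K(b_i)}\ge\frac12\log\frac{\lambda_2(L)}{\lambda_2(K)}.$$
This is the logarithmic Minkowski inequality for polygons, and the general planar case follows by approximation.

If instead $K$ is a regular $2N$-gon circumscribed about the unit disk, the interlacing argument shows that only neighboring pairs of sides carry weight. By symmetry each has weight $1/N$. As $N\to\infty$, the left side of (3) tends to the average of $h_L^{-2}$ over the unit circle, which is $\lambda_2(L^\circ)/\pi$. We obtain the Blaschke–Santaló inequality
$$\lambda_2(L)\,\lambda_2(L^\circ)\le\pi^2.$$

The definition of the weights carries over to centered polytopes in $\mathbb E^n$, with $n$ linearly independent facet normals sent to random points of $S^2$. We conjecture that the corresponding form of (3) holds for every $n$.
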